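\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cone}{\mathrm{Cone}}
\newcommand{\asc}{\mathrm{asc}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\as}{\mathrm{as}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Type-A toric varieties with asymmetric multiplicities]{Intersection cohomology of type-A toric varieties with asymmetric multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

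\begin{document}

\begin{abstract}
A type-A toric variety is the affine quotient of a torus representation whose weights are roots of $SL(k)$. When opposite roots have equal multiplicities, Szenes and Trapeznikova used a small resolution to express its intersection Betti numbers through a count of graphs. We allow arbitrary multiplicities. We determine exactly when a small resolution exists, and the exact degree in which the graph count first fails. We also prove two subtraction-free reduction rules for affine toric varieties, and derive from them a combinatorial model that needs no small resolution. The model covers all multiplicities for $k\le4$ and large families for every $k$. In these cases we show that the intersection Betti numbers form an M-sequence.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A torus representation whose weights are roots of $SL(k)$ is conveniently recorded by a quiver. Let $Q$ have vertices $1,\dots,k$ and $r_{ij}$ arrows from $i$ to $j$, and give an arrow $e\colon i\to j$ the weight $\alpha_e=\varepsilon_j-\varepsilon_i$. The torus $T=(\C^*)^k/\C^*$ acts with these weights on $\C^{e(Q)}$, where $e(Q)$ is the number of arrows. We write $X(Q)$ for the affine quotient, and
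\[ \varphi_\theta\colon X(Q,\theta)\to X(Q) \]
for the GIT quotient attached to a generic weight $\theta$. Assume that $Q$ is strongly connected. Then $X(Q)$ is a toric variety of dimension $d=e(Q)-k+1$, and $\varphi_\theta$ resolves its singularities. Our subject is the polynomial
\[ g(Q,t)=\sum_i\dim IH^{2i}(X(Q))\,t^i . \]
It is an instance of Stanley's toric $g$-polynomial \cite{St87}, and so it is determined by a recursion involving signs and truncation. The problem is to find objects that its coefficients count.

Szenes and Trapeznikova \cite{ST} solved this problem for \emph{symmetric} quivers, those with $r_{ij}=r_{ji}$. They showed that every $\varphi_\theta$ is small, and concluded that
\begin{equation}\label{eq:ST}
g(Q,t+1)=\sum_G t^{e(G)-k+1},
\end{equation}
where $G$ runs over the acyclic subquivers containing a path from every vertex to the vertex $1$. Using \cite{HS}, they also obtained a ring structure on $IH^*(X(Q))$. Related smallness results are due to Bayer \cite{Ba}, for Lawrence polytopes, and to Reineke \cite{Re}, for quiver moduli. The theorem of Meinhardt and Reineke \cite{MR}, applied to $X(Q)$, also requires symmetry. Without this hypothesis \eqref{eq:ST} is false: it fails for the oriented triangle with doubled arrows.

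This paper treats arbitrary multiplicities. After the preliminaries of \S\ref{sec:prelim}, we prove in \S\ref{sec:rules} two reduction rules. They hold for arbitrary torus weights (Theorems \ref{thm:pair} and \ref{thm:network}), and for quivers they read as follows. If $e,\bar e$ are opposite arrows of any quiver $Q$, then
\begin{equation}\label{eq:R1}
g(Q,t)=g(Q/e,t)+t\,g(Q\setminus\{e,\bar e\},t).
\end{equation}
If $N\subset Q$ is an acyclic network attached to the rest of $Q$ only at its terminals $u$ and $v$, then
\begin{equation}\label{eq:R2}
g(Q,t)=\sum_b g_b(N^\circ)\,t^b\,g(Q_{n-2b},t).
\end{equation}
Here $N^\circ$ is $N$ with its terminals glued, $n=\dim X(N^\circ)$, and $Q_m$ is $Q$ with $N$ replaced by $m$ arrows from $u$ to $v$. We write $g_b$ for the coefficient of $t^b$, and set $g=0$ for quivers that are not strongly connected.

In \S\ref{sec:words} we use these rules to construct explicit sets of integer vectors $\W(Q)\subset\N^{k-1}$ such that
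\[ \dim IH^{2i}(X(Q))=|\{w\in\W(Q)\mid w_1+\dots+w_{k-1}=i\}| \]
(cf. Theorem \ref{thm:words} and Corollary \ref{cor:families}). The construction applies to all symmetric quivers. It also applies, among others, to
\begin{itemize}
\item all quivers whose asymmetry is confined to four vertices, and so to all quivers with $k\le4$;
\item all quivers that become symmetric after two vertices are removed;
\item all quivers whose underlying graph has no $K_4$ minor.
\end{itemize}
Each of these families contains varieties without any small resolution.

In \S\ref{sec:small} we find the exact range of validity of the results of \cite{ST}. Consider an ordered partition $\pi$ of the vertices into $p\ge2$ strongly connected blocks, with $\des(\pi)$ arrows going to an earlier block and $\asc(\pi)$ arrows going to a later one. We call $\pi$ an \emph{obstruction} if
\[ \des(\pi)-\asc(\pi)\ge p-1 . \]
For every $Q$ and $\theta$, the obstructions determine the first degree in which the count of acyclic subquivers gives the wrong Betti number (Theorem \ref{thm:threshold}). The variety $X(Q)$ has a small resolution, projective or not, if and only if no obstruction satisfies a certain flow condition, and in that case one explicit $\theta$ provides it (Theorem \ref{thm:small}). If all $r_{ij}$ are positive, then all the maps $\varphi_\theta$ are small precisely when $Q$ is symmetric, or is a symmetric quiver with one added oriented cycle of length $3$, $4$ or $5$ (Corollary \ref{cor:345}).

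Finally, in \S\ref{sec:mult} we show that for the quivers of \S\ref{sec:words} the intersection Betti numbers form the Hilbert function of a standard graded algebra. Stanley \cite{St87} conjectured this for the $g$-polynomial of every polytope; see also \cite{Br}.

We do not obtain a subtraction-free formula in all degrees for every quiver. Remark \ref{rem:wheel} describes a quiver on five vertices that our constructions do not cover.

\section{Preliminaries: weights and the $g$-polynomial}\label{sec:prelim}

\subsection{The quotient construction}
Let $\A=[\alpha_1,\dots,\alpha_n]$ be a sequence in a finite-dimensional $\Q$-vector space $E$. We denote by $X(\A)$ the affine quotient of the torus representation with these weights. It is the spectrum of the algebra of the monoid $\{x\in\N^n\mid\sum x_i\alpha_i=0\}$.

\smallskip
\noindent\textbf{Notation:}
\begin{itemize}
\item We put $d(\A)=|\A|-\dim E$. For a subsequence $H$ with linear span $\langle H\rangle$, we put $\nu(H)=|H|-\dim\langle H\rangle$.
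\item $\A/H$ is the image of $\A\setminus H$ in $E/\langle H\rangle$. For $\alpha\in E$, the image of $\A$ in $E/\Q\alpha$ is denoted by $\A/\alpha$.
\item Following \cite{ST}, we call $H$ \emph{naked} if its members satisfy a linear relation with all coefficients positive. The empty sequence is naked. Equivalently, $\cone(H)=\langle H\rangle$.
\item We write $[m]=1+t+\dots+t^{m-1}$, and compare polynomials coefficientwise.
\end{itemize}

Suppose that $\cone(\A)=E$. The nonnegative relations of $\A$ then form a pointed cone of dimension $d(\A)$. Its faces are labelled by their supports, which are the naked subsequences. The face labelled by $H$ has dimension $\nu(H)$, and the quotient by its span is the cone of nonnegative relations of $\A/H$. Thus $H$ labels a torus orbit $\mathcal O_H\subset X(\A)$ of dimension $\nu(H)$, with closure $X(H)$ and transversal slice $X(\A/H)$.

\subsection{Stanley's recursion}
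We use rational coefficients. If $\cone(\A)=E$, we set
\[ g(\A)=g(\A,t)=\sum_i\dim IH^{2i}(X(\A))\,t^i , \]
and otherwise we set $g(\A)=0$. The odd intersection cohomology vanishes, and in the first case $g(\A)$ is a toric $g$-polynomial \cite{St87,Fi}. We translate its standard properties into our notation.

\begin{proposition}\label{prop:basic}
\begin{enumerate}[(i)]
\item If $\A$ is nonempty and $g(\A)\neq0$, then $\deg g(\A)<d(\A)/2$.
\item We have
\begin{equation}\label{eq:stanley}
t^{d(\A)}g(\A,1/t)=\sum_{H\subset\A\ \mathrm{naked}}(t-1)^{\nu(H)}g(\A/H,t).
\end{equation}
\item The polynomial $g$ is multiplicative under direct sums, and is unchanged by adding zero vectors.
\item If $\B$ is a subsequence of $\A$, regarded in the same space $E$, then $g(\B)\le g(\A)$.
\end{enumerate}
\end{proposition}

Parts (i) and (ii) are Stanley's definition. If $\cone(\A)\ne E$, every term of \eqref{eq:stanley} vanishes. Part (iii) is the K\"unneth formula. Part (iv) follows from the inequality $g(P)\ge g(F)g(P/F)$ for a face $F$ of a rational polytope $P$, proved by Braden and MacPherson \cite{BM}: if $g(\B)\ne0$, then $X(\B)$ is an orbit closure in $X(\A)$.

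We put $\Delta_df=t^df(1/t)-f(t)$. This operator is injective on polynomials of degree less than $d/2$. The term $H=\emptyset$ in \eqref{eq:stanley} is $g(\A)$, so the other terms add up to $\Delta_{d(\A)}g(\A)$.

\subsection{Quivers}
We identify a quiver $Q$ with its sequence of weights in $E=\{\theta\in\Q^k\mid\sum\theta_i=0\}$. Subquivers contain all the vertices unless we say otherwise. We have $\cone(Q)=E$ if and only if $Q$ is strongly connected. A subquiver $H$ is naked if and only if each of its arrows lies on an oriented cycle of $H$, and $Q/H$ is obtained by contracting the arrows of $H$. Loops have weight zero and do not affect $g$, so we discard them whenever they appear. A \emph{two-cycle} is a pair of opposite arrows between distinct vertices.

\section{Two reduction rules}\label{sec:rules}

Both rules are proved in the same way: we check that the right-hand side satisfies the degree bound and the recursion of Proposition \ref{prop:basic}.

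\subsection{Opposite weights}

\begin{theorem}\label{thm:pair}
Let $\B$ be any sequence in $E$, let $\alpha\in E$ be nonzero, and let $\A=\B\sqcup[\alpha,-\alpha]$. Then
\[ g(\A)=g(\B/\alpha)+t\,g(\B). \]
In particular, \eqref{eq:R1} holds for every two-cycle of every quiver.
\end{theorem}

\begin{proof}
We use induction on $|\B|$. Put $d=d(\A)$, and denote the right-hand side by $F$. Since $d(\B/\alpha)=d-1$ and $d(\B)=d-2$, we have $\deg F<d/2$; note that $g(\B)=0$ if $\B$ is empty. Moreover,
\begin{equation}\label{eq:F}
t^dF(1/t)=t\cdot t^{d-1}g(\B/\alpha,1/t)+t\cdot t^{d-2}g(\B,1/t).
\end{equation}
We expand $t^dg(\A,1/t)$ and \eqref{eq:F} by \eqref{eq:stanley}, and group the terms according to the subsequence $H\subset\B$ that they involve.

Let $S$ be the set of $c\in\Q$ such that $c\alpha$ lies in the relative interior of $\cone(H)$. Then:
\begin{itemize}
\item $H$ is naked if and only if $0\in S$;
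\item $H\sqcup[\alpha]$ is naked if and only if $-1\in S$, and $H\sqcup[-\alpha]$ is naked if and only if $1\in S$;
\item each of $H\sqcup[\alpha,-\alpha]$ and $H/\alpha$ is naked if and only if $S\ne\emptyset$.
\end{itemize}
If $S$ is nonempty, it is $\{0\}$, an open half-line, or all of $\Q$. In the first case $\alpha\notin\langle H\rangle$, and in the other two $\alpha\in\langle H\rangle$. Put $\gamma=g(\B/H)$ and $\gamma'=g((\B/H)/\alpha)$. After removing the common factor $(t-1)^{\nu(H)}$, the contributions of $H$ are
\[
\begin{array}{c|c|c}
S&\text{to }t^dg(\A,1/t)&\text{to }t^dF(1/t)\\ \hline
\{0\}&g(\A/H)+(t-1)\gamma'&t\gamma'+t\gamma\\
\text{half-line}&\big((t-1)+(t-1)^2\big)\gamma&t(t-1)\gamma\\
\Q&\big(1+2(t-1)+(t-1)^2\big)\gamma&t(t-1)\gamma+t\gamma
\end{array}
\]
The two entries agree in the last two rows. In the first row they agree for $H\ne\emptyset$ by induction, and for $H=\emptyset$ their difference is $g(\A)-F$. Hence $\Delta_dg(\A)=\Delta_dF$, and so $g(\A)=F$.
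\end{proof}

\begin{remark}
For symmetric quivers, \eqref{eq:R1} is the deletion--contraction rule of the Tutte polynomial; an analogue for generating series of symmetric quivers is the unlinking operation of \cite{EKL}. The point of Theorem \ref{thm:pair} is that nothing is assumed about $\B$.

The rule gives a proof of \eqref{eq:ST} that uses no resolution. Take an arrow $e\colon v\to1$. The subquivers in \eqref{eq:ST} in which $e$ is the only arrow leaving $v$ correspond to those of $Q/e$. The others are those of $Q\setminus\{e,\bar e\}$, with or without $e$ added. So both sides of \eqref{eq:ST} satisfy the same recursion.
\end{remark}

\subsection{Acyclic networks}
Let $E=E_1+E_2$ with $E_1\cap E_2=\Q\alpha$ and $\alpha\neq0$. Let $\B$ be a sequence in $E_1$, and let $\B_m$ be the sequence in $E_1$ obtained by adding $m$ copies of $\alpha$ to $\B$. Let $\fC$ be a nonempty sequence in $E_2$. We regard $\fC/\alpha$ as a sequence in $E_2/\Q\alpha$.

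\begin{theorem}\label{thm:network}
Suppose that $\fC\sqcup[\alpha]$ lies in an open half-space. Put $n=d(\fC/\alpha)$ and $c=\sum_bc_bt^b=g(\fC/\alpha)$. Then
\[ g(\B\sqcup\fC)=\sum_{b<n/2}c_b\,t^b\,g(\B_{n-2b}). \]
\end{theorem}

\begin{proof}
We use induction on $|\B|$. Put $\A=\B\sqcup\fC$ and $d=d(\A)=d(\B)+n$, and denote the right-hand side by $F$. Since $d(\B_{n-2b})=d-2b$, we have $\deg F<d/2$ and
\begin{equation}\label{eq:DF}
\Delta_dF=\sum_bc_bt^b\,\Delta_{d-2b}\,g(\B_{n-2b}).
\end{equation}

Let $H\subset\B$ and $\emptyset\ne K\subset\fC$. In a relation among the members of $H\sqcup K$, the part supported on $K$ lies in $E_1\cap E_2$. By the half-space condition, a positive combination of $K$ lying on this line is a positive multiple of $\alpha$. Hence $H\sqcup K$ is naked if and only if both $H\sqcup[\alpha]$ and $K/\alpha$ are naked. In this case $\langle H\rangle\cap\langle K\rangle=\Q\alpha$, and therefore
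\[ \nu(H\sqcup K)=\nu(H)+\nu(K/\alpha),\qquad \A/(H\sqcup K)=(\B/H)\oplus\big((\fC/\alpha)/K\big). \]
In the recursion \eqref{eq:stanley} for $\A$ we can now sum over $K$, using the recursion for $\fC/\alpha$. The result is
\begin{equation}\label{eq:net}
\Delta_dg(\A)=\sum_{\emptyset\ne H\subset\B\ \mathrm{naked}}(t-1)^{\nu(H)}g(\A/H)+R\cdot\Delta_nc,
\end{equation}
where $R$ is the sum of $(t-1)^{\nu(H)}g(\B/H)$ over the $H\subset\B$ such that $H\sqcup[\alpha]$ is naked.

The same calculation applies to $\B_m$, with $E_2=\Q\alpha$. It gives \eqref{eq:net} with the same $R$, and with $t^m-1$ in place of $\Delta_nc$. Substituting into \eqref{eq:DF}, we obtain
\[ \Delta_dF=\sum_{\emptyset\ne H\subset\B\ \mathrm{naked}}(t-1)^{\nu(H)}\sum_bc_bt^bg(\B_{n-2b}/H)+R\sum_bc_b(t^{n-b}-t^b). \]
The last sum is $\Delta_nc$. The inner sum in the first term equals $g(\A/H)$. Indeed, if $\alpha\notin\langle H\rangle$, this is the induction hypothesis for $\B/H$. If $\alpha\in\langle H\rangle$, both are equal to $c\cdot g(\B/H)$ by Proposition \ref{prop:basic}(iii). Thus $\Delta_dF=\Delta_dg(\A)$, and the theorem follows.
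\end{proof}

Suppose that a quiver $Q$ is the union of two quivers $B$ and $N$ that have no common arrow and exactly two common vertices $u,v$. We call $N$ an \emph{acyclic network} in $Q$ if it has at least one arrow, and has no oriented cycle even after an arrow $u\to v$ is added. Its vertices other than $u,v$ are called \emph{interior}. Theorem \ref{thm:network} with $\alpha=\varepsilon_v-\varepsilon_u$ gives \eqref{eq:R2}, where $n$ is the number of arrows of $N$ minus the number of its interior vertices.

\section{A combinatorial model for the $g$-polynomial}\label{sec:words}

\subsection{The words of a quiver}
We define \emph{reducible} quivers, together with sets of \emph{words} $\W(Q)\subset\N^{k-1}$, by induction on the number of vertices and then on the number of arrows. We write $|w|$ for the sum of the letters of $w$. A quiver $Q$ is reducible in each of the following cases.
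\begin{enumerate}
\item[(0)] $Q$ is not strongly connected, and then $\W(Q)=\emptyset$; or $k=1$, and then $\W(Q)$ consists of the empty word.
\item[(1)] $Q$ has a two-cycle $\{e,\bar e\}$ such that $Q/e$ and $Q\setminus\{e,\bar e\}$ are reducible. Then $\W(Q)$ consists of the words of $Q/e$ with a letter $0$ appended, and the words of $Q\setminus\{e,\bar e\}$ with the last letter increased by $1$.
\item[(2)] $Q$ has an acyclic network $N$, with at least one interior vertex, such that $N^\circ$ and all $Q_m$ with $m\ge1$ are reducible. Then $\W(Q)$ consists of the concatenations $ww'$ with $w\in\W(N^\circ)$ and $w'\in\W(Q_{n-2|w|})$.
\end{enumerate}
When several steps are available, any one of them may be chosen.

\smallskip
\noindent\textbf{Notation:} The \emph{asymmetric part} $Q^{\as}$ of $Q$ is obtained by deleting two-cycles until none is left. It has $\max(r_{ij}-r_{ji},0)$ arrows from $i$ to $j$. For a partition $\pi$ of the vertices, $Q/\pi$ is obtained by collapsing each block to a vertex. A \emph{core} of $Q$ is a strongly connected quiver of the form $(Q/\pi)^{\as}$, where each block of $\pi$ induces a strongly connected quiver in $Q$.

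\begin{theorem}\label{thm:words}
Suppose that each core of $Q$ has at most four vertices, or has an underlying graph with no $K_4$ minor. Then $Q$ is reducible. For every reducible quiver,
\[ g(Q,t)=\sum_{w\in\W(Q)}t^{|w|}. \]
\end{theorem}

It follows that the associated $h$-polynomial, which is $\Delta_dg(Q)/(t-1)$, equals $\sum_wt^{|w|}[d-2|w|]$.

\begin{corollary}\label{cor:families}
A quiver is reducible in each of the following cases.
\begin{enumerate}[(a)]
\item $r_{ij}=r_{ji}$ unless both $i,j\le4$.
\item $r_{ij}=r_{ji}$ whenever $i,j\ge3$.
\item The underlying graph of $Q$ has no $K_4$ minor.
\item $r_{ij}=s_{ij}+a_ib_j$ for $i\ne j$, where $s_{ij}=s_{ji}$ and $a_i,b_j\ge0$.
\end{enumerate}
\end{corollary}

\begin{example}\label{ex:cycle}
For $k=2$ the words are the integers $0\le w<\min(r_{12},r_{21})$. Now let $Q$ be an oriented cycle whose consecutive arrows have multiplicities $m_1,\dots,m_k$. Applying (2) to one vertex after another, we find that the words are the solutions of
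\[ 0\le w_j<\min(\mu_j,m_{j+1}),\qquad \mu_1=m_1,\quad \mu_{j+1}=\mu_j+m_{j+1}-1-2w_j . \]
This is the Clebsch--Gordan rule, as one expects, since $X(Q)$ is the cone over $\prod\mathbb P^{m_j-1}$. For the doubled triangle we get $g=1+2t$, whereas \eqref{eq:ST} would give $(1+t)^2$.
\end{example}

\begin{example}\label{ex:three}
Let $k=3$, put $s_{ij}=\min(r_{ij},r_{ji})$, and let $\delta_i$ be the smaller of the in-degree and the out-degree of $i$. Removing the two-cycles in the order $12$, $13$, $23$ gives
\begin{multline*}
g(Q)=[s_{12}][\delta_3]+t^{s_{12}}[s_{13}][\delta_2-s_{12}]\\
+t^{s_{12}+s_{13}}[s_{23}][\delta_1-s_{12}-s_{13}]+t^{s_{12}+s_{13}+s_{23}}g(Q^{\as}),
\end{multline*}
where $g(Q^{\as})$ is zero or is given by Example \ref{ex:cycle}. For $r_{12}=r_{23}=r_{31}=3$ and $r_{21}=r_{32}=r_{13}=1$, this is $1+2t+3t^2+4t^3+2t^4$.
\end{example}

\subsection{Proofs of Theorem \ref{thm:words} and Corollary \ref{cor:families}}

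\begin{proof}[Proof of Theorem \ref{thm:words}]
The two sets of words in (1) are disjoint, as their last letters show. The formula for $g$ therefore follows from \eqref{eq:R1} and \eqref{eq:R2} by induction.

Let $\mathcal S$ be the class of quivers that have at most four vertices or have no $K_4$ minor. We first show, by induction, that every $Q\in\mathcal S$ is reducible. We may assume that $Q$ is strongly connected and $k\ge2$. The class $\mathcal S$ is closed under deletion and contraction, so by (1) we may also assume that $Q$ has no two-cycle. Then each vertex has an in-neighbour and a different out-neighbour.

Suppose that a vertex $x$ has exactly two neighbours. The arrows at $x$ form an acyclic network $u\to x\to v$. The quiver $N^\circ$ has two vertices, and the underlying simple graph of $Q_m$ is a contraction of that of $Q$. So (2) applies.

Otherwise every vertex has at least three neighbours. A simple graph of minimum degree at least three has a $K_4$ minor \cite{Di}. Hence $k=4$, and $Q$ is a strongly connected tournament with multiplicities. Such a tournament has a Hamiltonian cycle $1\to2\to3\to4\to1$. The tails of the two diagonals are adjacent on this cycle, so after a rotation the diagonals are $1\to3$ and $2\to4$. All the arrows except those from $4$ to $1$ then form an acyclic network with terminals $1$ and $4$. Now $N^\circ$ has three vertices and $Q_m$ has two, so (2) applies again.

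Finally, let $Q$ be as in the theorem, and apply (1) for as long as two-cycles remain. Each contraction merges two strongly connected sets of vertices of $Q$ that are joined by arrows in both directions, so their union is strongly connected. Each deletion removes two opposite arrows. Thus every quiver at which the process stops has the form $(Q/\pi)^{\as}$, where the blocks of $\pi$ are strongly connected. Either it is not strongly connected, or it is a core and lies in $\mathcal S$. In both cases it is reducible, and hence so is $Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:families}]
Note that $(Q/\pi)^{\as}=(Q^{\as}/\pi)^{\as}$. In case (a), at most four vertices of this quiver meet an arrow, so a core has at most four vertices. In case (b), every arrow meets one of the blocks containing $1$ and $2$. In a $K_4$ minor, two of the four branch sets would avoid these blocks, and could not be adjacent. In case (c), the underlying graph of a core is a minor of that of $Q$.

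In case (d), write $a(I)=\sum_{i\in I}a_i$, and similarly for $b$. There is an arrow $I\to J$ in $(Q/\pi)^{\as}$ if and only if $a(I)b(J)>a(J)b(I)$. The ratio $a/b\in[0,\infty]$ thus decreases strictly along arrows, and every core is a single vertex.
\end{proof}

\section{Small resolutions}\label{sec:small}

In this section $Q$ is an arbitrary strongly connected quiver without loops, with $k\ge2$. Recall that a resolution of a variety is \emph{small} if, for every $j>0$, the locus over which the fibres have dimension at least $j$ has codimension greater than $2j$.

\subsection{Counting acyclic subquivers}
Write $\theta(I)=\sum_{i\in I}\theta_i$. An integral weight $\theta\in E$ is \emph{generic} if $\theta(I)\ne0$ for every proper nonempty set of vertices $I$. A subquiver $G$ is \emph{$\theta$-stable} if $\theta\in\cone(G)$. By Gale's theorem on flows \cite{Ga}, for any $\theta\in E$ this holds if and only if every set $I$ with $\theta(I)>0$ is entered by an arrow of $G$. For $\theta_1=(k-1,-1,\dots,-1)$, it means that $G$ contains a path from every vertex to the vertex $1$.

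We recall the structure of $\varphi_\theta$ for generic $\theta$; see \cite[\S2]{HS} and \cite[\S\S2, 4.3]{ST}, where symmetry plays no role in this description. A \emph{circulation} is a relation $\sum x_e\alpha_e=0$. Let $\beta_e$ be the functional $x\mapsto x_e$ on circulations. The cone of $X(Q)$ is spanned by all the $\beta_e$. The fan of $X(Q,\theta)$ is a unimodular subdivision of it, consisting of the cones $\cone(\beta_e\mid e\notin G)$ for $\theta$-stable $G$. The orbit labelled by $G$ has codimension
\[ \bar e(G)=e(Q)-e(G), \]
and it maps onto $\mathcal O_H$, where $H$ is the largest naked subquiver of $G$. We call $H$ the \emph{naked part} of $G$.

The fibres of $\varphi_\theta$ have no odd cohomology. Let $P_H(t)$ be the Poincar\'e polynomial of a fibre over $\mathcal O_H$, with $t$ in degree two, and put $P_\theta=P_\emptyset$. By \cite[Corollary 4.7]{dCMM},
\begin{equation}\label{eq:P}
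P_\theta(t+1)=\sum_{G\ \text{acyclic},\ \theta\text{-stable}}t^{e(G)-k+1}.
\end{equation}
Thus \eqref{eq:ST} is the assertion $g(Q)=P_{\theta_1}$.

\smallskip
\noindent\textbf{Notation:} Let $\pi=(I_1,\dots,I_p)$ be an ordered partition of the vertices into blocks that induce strongly connected quivers. An arrow from $I_a$ to $I_b$ is \emph{ascending} if $a<b$, and \emph{descending} if $a>b$. We denote by $G_\pi$ the quiver $Q$ with its ascending arrows removed. As in \S\ref{sec:intro}, $\pi$ is an \emph{obstruction} if $p\ge2$ and $\des(\pi)-\asc(\pi)\ge p-1$. We call it $\theta$-stable if $G_\pi$ is.

\begin{theorem}\label{thm:threshold}
Let $\theta$ be generic. If there is no $\theta$-stable obstruction, then $\varphi_\theta$ is small and $g(Q)=P_\theta$. Otherwise $\varphi_\theta$ is not small, $P_\theta-g(Q)$ has nonnegative coefficients, and its lowest term has degree exactly
\[ b_\theta=\min\{\asc(\pi)\mid\pi\text{ is a $\theta$-stable obstruction}\}. \]
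\end{theorem}

Put $c(H)=\operatorname{codim}\mathcal O_H$. The degree of $P_H$ is the dimension of the fibre, so
\begin{equation}\label{eq:degP}
\deg P_H=c(H)-\min_G\bar e(G),
\end{equation}
where $G$ runs over the $\theta$-stable subquivers with naked part $H$. Call such a $G$ \emph{bad} if $H\ne Q$ and $2\bar e(G)\le c(H)$. Then $\varphi_\theta$ is small if and only if there is no bad subquiver. In the language of polytopes, this is the shallowness condition of Bayer \cite{Ba}.

\begin{lemma}\label{lem:bad}
A bad subquiver exists if and only if a $\theta$-stable obstruction exists. In that case $b_\theta$ is the minimum of $\bar e(G)$ over the bad subquivers $G$.
\end{lemma}

\begin{proof}
Let $G$ be $\theta$-stable with naked part $H$. Order its $p$ strongly connected components so that no arrow of $G$ is ascending, and call the result $\pi$. Then $G_\pi$ contains $G$, and so is $\theta$-stable. Let $z$ be the number of arrows of $Q\setminus G$ lying inside the blocks. Since $\nu(H)=e(H)-k+p$, we have
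\[ c(H)=z+\des(\pi)+\asc(\pi)-p+1,\qquad \bar e(G)\ge z+\asc(\pi). \]
If $G$ is bad, it follows that $\des(\pi)-\asc(\pi)\ge p-1+z$. For $p=1$ this would force $z=0$ and $H=Q$. So $\pi$ is an obstruction, and $\asc(\pi)\le\bar e(G)$.

Conversely, if $\pi$ is a $\theta$-stable obstruction, then $G=G_\pi$ has $z=0$ and $\bar e(G)=\asc(\pi)$, so it is bad.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
The decomposition theorem for toric maps \cite{St92,dCMM} provides polynomials $\ell_H\in\N[t]$, indexed by the naked subquivers, such that
\begin{equation}\label{eq:dec}
\ell_Q=1,\qquad t^{c(H)}\ell_H(1/t)=\ell_H(t),\qquad P_H=\sum_{K\supset H}\ell_K\cdot g(K/H).
\end{equation}
Here $K/H$ is regarded as a sequence in its own span, so $g(K/H)$ has constant term $1$. Taking $H=\emptyset$, we see that $P_\theta-g(Q)\ge0$, and that its lowest degree $j$ is the lowest degree occurring in any $\ell_K$ with $K\ne Q$. Put $j=\infty$ if all these polynomials vanish, and $b_\theta=\infty$ if there is no $\theta$-stable obstruction. We must show that $j=b_\theta$.

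Suppose that $t^j$ occurs in $\ell_K$ with $K\neq Q$. Then $t^{c(K)-j}$ occurs as well. Hence $2j\le c(K)$ and $\deg P_K\ge c(K)-j$. By \eqref{eq:degP} there is a bad subquiver $G$ with $\bar e(G)\le j$. So $b_\theta\le j$.

Conversely, let $G$ be bad with $\bar e(G)=b_\theta$ and naked part $H$. Then $\deg P_H\ge c(H)-b_\theta\ge c(H)/2$. The term $K=Q$ of \eqref{eq:dec} has degree less than $c(H)/2$. The leading term of $P_H$ therefore comes from some $K\ne Q$, and
\[ c(H)-b_\theta\le\big(c(K)-j\big)+\tfrac12\big(c(H)-c(K)\big)\le c(H)-j . \]
So $j\le b_\theta$.
\end{proof}

\subsection{Existence of a small resolution}
Put $\kappa=-\sum_e\alpha_e$. Up to sign, this is the canonical weight of Altmann and Hille \cite{AH}. A generic weight $\theta$ is \emph{compatible} if $\theta(I)>0$ whenever $\kappa(I)>0$. An example is $\theta=k\kappa+\theta_1$.

We call an obstruction $\pi$ \emph{tight} if $\kappa\in\cone(G_\pi)$. Equivalently, there is a circulation $x$ with $x_e\ge1$ for all arrows, and $x_e=1$ for the ascending ones.

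\begin{theorem}\label{thm:small}
The following are equivalent.
\begin{enumerate}[(i)]
\item $X(Q)$ has a small resolution, not assumed to be toric or projective.
\item $\varphi_\theta$ is small for every compatible $\theta$.
\item $Q$ has no tight obstruction.
\end{enumerate}
When they hold, $g(Q,t+1)$ is given by \eqref{eq:P} with $\theta=k\kappa+\theta_1$.
\end{theorem}

The strategy is to show that a small resolution must be toric, and that compatible weights minimize the Euler characteristic among all toric resolutions. The second step is a toric instance of the principle that minimal models have the smallest cohomology (cf. \cite{Wa}).

\begin{lemma}\label{lem:toric}
Every small resolution $\rho\colon Y\to X(Q)$ is toric.
\end{lemma}

\begin{proof}
Since $X(Q)$ is normal and $\rho$ is small, $\rho$ is an open embedding away from a subset of codimension at least two in $Y$. The commuting vector fields that generate the action of the dense torus of $X(Q)$ therefore lift to $Y$. The lifts are complete, because $\rho$ is proper. Their flows define a holomorphic action of the Lie algebra. It factors through the torus, since it does so on a dense open set. The action map is holomorphic and rational, hence a morphism. Thus $Y$ is toric and $\rho$ is equivariant.
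\end{proof}

\begin{lemma}\label{lem:volume}
If $\theta$ is compatible, then every unimodular subdivision of the cone of $X(Q)$ has at least $P_\theta(1)$ maximal cones.
\end{lemma}

\begin{proof}
The maximal cones of $X(Q,\theta)$ correspond to the $\theta$-stable spanning trees $G$, and there are $P_\theta(1)$ of them by \eqref{eq:P}. For each such tree, compatibility and Gale's theorem give $\kappa\in\cone(G)$. So there is a circulation $x^G$ with $x^G_e\ge1$ for all $e$, and with equality for $e\notin G$.

Consider the concave function $\psi(v)=\min_G\langle x^G,v\rangle$ on the cone of $X(Q)$. If $v=\sum_{e\notin G}c_e\beta_e$ lies in the cone of $G$, then $\psi(v)=\sum c_e$. Hence $\{\psi\le1\}$ has normalized volume $P_\theta(1)$, and $\psi\ge1$ at every nonzero lattice point.

Given another unimodular subdivision, let $\psi'$ be the function that is linear on its cones and equals $1$ at the primitive generators of its rays. Since $\psi$ is concave and homogeneous, we have $\psi'\le\psi$. So $\{\psi'\le1\}$ contains $\{\psi\le1\}$. Its normalized volume is the number of maximal cones of the subdivision, and the lemma follows.
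\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Clearly (ii) implies (i). Assume (i). The cohomology of the central fibre of a small resolution is $IH^*(X(Q))$, so this fibre has Euler characteristic $g(Q,1)$. By Lemma \ref{lem:toric}, this is the number of maximal cones of a unimodular subdivision. Lemma \ref{lem:volume} gives $P_\theta(1)\le g(Q,1)$ for every compatible $\theta$, and Theorem \ref{thm:threshold} yields (ii).

If $\theta$ is compatible, every $\theta$-stable obstruction is tight. So (iii) implies (ii).

Finally, suppose that a tight obstruction exists, and choose one, $\pi$, with $G_\pi$ maximal. We claim that $G_\pi$ is connected as an undirected graph. If not, let $C$ be the vertex set of one of its components. All arrows between $C$ and its complement are ascending. Move the blocks contained in $C$ to the front, keeping the order otherwise unchanged. The arrows entering $C$ become descending, and no other arrow changes its type. There is at least one such arrow, so we obtain a tight obstruction with a larger $G_\pi$, a contradiction.

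Thus $\cone(G_\pi)$ is full-dimensional, and contains rational points arbitrarily close to $\kappa$ that avoid the hyperplanes $\theta(I)=0$. A suitable multiple of such a point is a compatible weight for which $\pi$ is stable. So (ii) fails.
\end{proof}

\begin{example}
If every vertex has equal in-degree and out-degree, then $\kappa=0$ and every obstruction is tight. An oriented cycle of length $k\ge3$ with all multiplicities equal to $m\ge2$ has an obstruction with $p=k$, $\des=(k-1)m$ and $\asc=m$. The quiver at the end of Example \ref{ex:three} has one with $p=3$, $\des=7$ and $\asc=5$. These varieties have no small resolution, although Theorem \ref{thm:words} applies to them.
\end{example}

\subsection{All chambers}
We can now give a converse to the smallness theorem of \cite{ST}.

\begin{corollary}\label{cor:345}
Suppose that $r_{ij}\ge1$ for all $i\ne j$. Then $\varphi_\theta$ is small for every generic $\theta$ if and only if $Q^{\as}$ has no arrows, or its arrows form a single oriented cycle of length $3$, $4$ or $5$, with all multiplicities equal to one.
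\end{corollary}

\begin{proof}
Every nonempty set of vertices is strongly connected. Every $G_\pi$ is connected, hence stable for some generic weight. By Theorem \ref{thm:threshold}, the condition is therefore that
\begin{equation}\label{eq:all}
\des(\pi)-\asc(\pi)\le p-2
\end{equation}
for all ordered partitions with $p\ge2$ blocks. The left-hand side may be computed in $Q^{\as}$.

Assume \eqref{eq:all}. Let $\langle I,J\rangle$ be the number of arrows from $I$ to $J$ minus the number from $J$ to $I$. The case $p=2$ gives $\langle I,I^c\rangle=0$ for all $I$. The case $p=3$ then gives $\langle I,J\rangle\le1$ for all disjoint $I,J$. Take for $I$ a single vertex, and for $J$ the set of its out-neighbours in $Q^{\as}$. We see that every vertex of $Q^{\as}$ has out-degree at most one, equal to its in-degree. So $Q^{\as}$ is a union of vertex-disjoint cycles, of lengths $m_s\ge3$.

Colour the vertices by $\mathbb Z/3$ so that each arrow of $Q^{\as}$ preserves the colour or raises it by one, and the $s$-th cycle winds around $\lfloor m_s/3\rfloor$ times. Two consecutive colour classes then have $\langle I,J\rangle=\sum_s\lfloor m_s/3\rfloor$. Hence there is at most one cycle, and its length is at most $5$.

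Conversely, suppose that $Q^{\as}$ has the stated form, and count arrows in $Q^{\as}$. If $\asc=0$, then $\des=0$. If $\asc=1$, the other arrows form a path that never ascends, so $\des\le p-1$. If $\asc\ge2$, then $\des-\asc\le1$, and this difference is $0$ when $p=2$. In all cases \eqref{eq:all} holds.
\end{proof}

\begin{remark}\label{rem:wheel}
Consider the wheel with rim $1\to2\to3\to4\to1$ and spokes $5\to1$, $2\to5$, $5\to3$, $4\to5$, with all arrows doubled. It has no two-cycle. Its underlying graph is $3$-connected, so a network with an interior vertex contains all arrows except those between its terminals. Such a network contains one of the oriented triangles $125$ and $345$. Hence the quiver is not reducible.

It also has the obstruction $(\{4\},\{3\},\{1,2,5\})$. This obstruction is tight, as shown by the circulation equal to $2$ on the arrows $1\to2$ and $3\to4$, and to $1$ elsewhere. So neither Theorem \ref{thm:words} nor Theorem \ref{thm:small} gives a formula for this quiver, and a subtraction-free model for all quivers remains to be found.
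\end{remark}

\section{Multiplication}\label{sec:mult}

A small resolution gives a ring structure on $IH^*(X(Q))$. We show that the numerical consequence of such a structure holds for every reducible quiver, whether or not a small resolution exists.

We call $\sum a_jt^j$ an \emph{M-sequence} if $a_j$ is the number of monomials of degree $j$ in some set of monomials that is closed under taking divisors. The empty set is allowed. By Macaulay's theorem \cite{Ma}, the nonzero M-sequences are the Hilbert series of the commutative graded algebras generated in degree one.

\begin{theorem}\label{thm:M}
If $Q$ is reducible, then $g(Q,t)$ is an M-sequence.
\end{theorem}

So for a strongly connected reducible quiver, $IH^*(X(Q))$ admits the structure of a commutative graded algebra generated by $IH^2$. In contrast with the symmetric case, we do not claim that there is a canonical one.

\subsection{A numerical lemma}
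We recall the combinatorial form of Macaulay's theorem. Order the monomials of each degree in $x_1,x_2,\dots$ by comparing their exponents, starting from the variable of largest index. For a finite set $C$ of monomials of degree $j\ge1$, let $\partial C$ be the set of their divisors of degree $j-1$. Let $C^+$ be the set of monomials of degree $j+1$ all of whose divisors of degree $j$ lie in $C$. Then:
\begin{itemize}
\item among the sets $C$ of a given size, the initial segment maximizes $|C^+|$;
\item if $C$ is an initial segment, so are $C^+$ and $\partial C$, and $\partial C=\{m\mid x_1m\in C\}$;
\item if $a_0=1$, then $\sum a_jt^j$ is an M-sequence if and only if the initial segments of sizes $a_j$ together form a set closed under taking divisors.
\end{itemize}
The following lemma is of the same kind as the inequalities of Bj\"orner, Frankl and Stanley \cite{BFS}. We include a proof.

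\begin{lemma}\label{lem:M}
Let $a$ and $b$ be M-sequences with $a_0=1$, and let $c=a+tb$. If $b\le c$, then $c$ is an M-sequence.
\end{lemma}

\begin{proof}
Fix $j\ge1$, and let $C$ be the initial segment of size $c_j$ in degree $j$. We must show that $c_{j+1}\le|C^+|$. Write $C=x_1B\sqcup A$, where $B=\partial C$, and $A$ is an initial segment in the variables $x_2,x_3,\dots$. We have $x_1C\sqcup A^+\subset C^+$. If $a_j\le|A|$, then
\[ c_{j+1}=a_{j+1}+b_j\le|A^+|+|C|\le|C^+|. \]

Now suppose that $a_j>|A|$, so that $b_{j-1}<|B|$. If $j=1$, this means that $b=0$, and there is nothing to prove. Otherwise let $A'\supset A$ be the initial segment of size $a_j$ in $x_2,x_3,\dots$, and let $D\subsetneq B$ be the initial segment of size $b_{j-1}$. The set $C'=x_1D\sqcup A'$ has size $c_j$.

Both $D^+$ and $C$ are initial segments, and $C\subset D^+$ would imply $B\subset D$. Hence $D^+\subset C$. A monomial of $D^+$ lies in $x_1D$ if it is divisible by $x_1$, and in $A$ otherwise. So $D^+\subset C'$, and consequently $x_1D^+\sqcup(A')^+\subset(C')^+$. Therefore
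\[ c_{j+1}=a_{j+1}+b_j\le|(A')^+|+|D^+|\le|(C')^+|\le|C^+|. \qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{thm:M}}
We follow the inductive definition of reducibility, and may assume that $Q$ is strongly connected with $k\ge2$.

In case (1), apply Lemma \ref{lem:M} to $a=g(Q/e)$ and $b=g(Q\setminus\{e,\bar e\})$. By \eqref{eq:R1} we have $c=g(Q)$, and $b\le c$ by Proposition \ref{prop:basic}(iv).

In case (2), realize $g(N^\circ)$ by a set of monomials $M$ that is closed under taking divisors. Realize each $g(Q_m)$ by the union $M_m$ of initial segments in a second set of variables. Proposition \ref{prop:basic}(iv) gives $M_m\subset M_{m+1}$. Hence the set
\[ \{yy'\mid y\in M,\ y'\in M_{n-2\deg y}\} \]
is closed under taking divisors. By \eqref{eq:R2}, its generating function is $g(Q)$. \qed

\end{document}
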